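\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\sfb}{\mathsf{b}}
\newcommand{\se}{\mathsf{e}}
\newcommand{\tip}{\operatorname{tip}}
\begin{document}
\title{Scaling limits of random flat discs in the deflated phase}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
A flat disc is glued from squares, four around each inner vertex, or from regular hexagons, three around each inner vertex. Its image in the plane may overlap itself. We consider a random flat disc ${\sf D}_n$ of perimeter $2n+2$, where each cell has weight $x$ and the boundary corners have positive weights. For every $x\in(0,1)$ we prove that ${\sf D}_n$, scaled by $n^{-1/2}$, converges to the Continuum Random Tree. We also prove that its boundary curve, scaled by $n^{-1/4}$, converges to the planar Brownian snake. This confirms the branched polymer picture proposed by Ferrari for deflated self-overlapping polygons. Both limits also hold for a uniform flat disc with $n$ cells, and in particular for a uniform rooted fusene.
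\end{abstract}
\maketitle
{\bf\small Keywords}: {\small self-overlapping polygons, fusenes, Continuum Random Tree, Brownian snake}

\section{Introduction and main results}\label{S:intro}

A \emph{flat disc} is a simply connected polyomino or polyhex that is allowed to overlap itself. Around each inner vertex it looks like the square or the hexagonal tiling, but it need not fit into the plane as a whole. Such discs have been studied under several names:
\begin{enumerate}
\item self-overlapping polygons counted with multiplicity, Ferrari's lattice model of flat Jackiw--Teitelboim gravity \cite{F1,F2};
\item flat quadrangulations of the disc \cite{Budd};
\item fusenes, the simply connected polyhexes of chemical graph theory, helicenes included \cite{HR,BCH}.
\end{enumerate}

Give each cell a weight $x$ and let the perimeter grow. Ferrari \cite{F1,F2} observed that the logarithm of the partition function is linear in the perimeter for $x<1$ and quadratic for $x>1$. He described the \emph{deflated} regime $x<1$ as a branched polymer phase, in which a typical disc should be tree-like. The analogous prediction for self-avoiding vesicles goes back to Leibler, Singh and Fisher \cite{LSF}; see also \cite{FGW}. Linear growth alone does not determine the shape, since a long ribbon and a branched polymer both have area proportional to their perimeter.

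The recent rigorous work on flat discs concerns critical models. Budd \cite{Budd} enumerated the subclass of rigid quadrangulations, and Ang \cite{Ang} obtained a conformal scaling limit of Boltzmann rectilinear discs. To our knowledge, no scaling limit was known for any $x\in(0,1)$, or for random fusenes.

The natural candidate is Aldous's \emph{Continuum Random Tree} (CRT) \cite{Ald}. It is known to be the limit of random dissections \cite{CHK}, of graphs from subcritical classes \cite{PSW}, of $k$-trees \cite{DJS}, and of quadrangulations with a long boundary \cite{Bet}. Those results start from a tree encoding whose pieces are explicitly understood. A flat disc can also be cut into pieces at its narrow places. The difficulty is that the pieces are again essentially arbitrary flat discs, so one of them could be macroscopic. In this paper we show that this never happens for $x<1$, and we determine both the intrinsic shape of the disc and its shape in the plane.

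\begin{definition}[Flat disc]
Let $(p,q)$ be $(4,4)$ or $(6,3)$. A \emph{flat disc} $D$ is an oriented surface, homeomorphic to a closed disc, that is glued along whole sides from finitely many regular $p$-gons of side length one (the \emph{cells}), with exactly $q$ cells at each inner vertex. It is \emph{rooted} if a boundary edge is distinguished. Discs are considered up to orientation-preserving isomorphism.
\end{definition}

We write $a(D)$ for the number of cells, $\ell(D)$ for the number of boundary edges, and $c(y)$ for the number of cells at a boundary vertex $y$. Let $\mathbb L$ be the tiling of $\mathbb C$ by regular $p$-gons of side length one. Since $D$ is simply connected, it has a \emph{developing map} $\varphi:D\to\mathbb C$, which is continuous and sends each cell onto a tile by an orientation-preserving isometry. This map is unique up to a symmetry of $\mathbb L$. In particular $\ell(D)$ is even.

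Throughout we fix $m\in\{q-1,q,\dots\}\cup\{\infty\}$ and admit only discs with $c(y)\le m$ for all $y$. For $m=q-1$ the map $\varphi$ is locally injective up to the boundary, and for $(p,m)=(6,2)$ the discs are the fusenes. The choice $(p,m)=(4,\infty)$ gives all flat quadrangulations. Given $x>0$ and numbers $(\beta_c)_{c\le m}$ bounded away from $0$ and $\infty$, we set
\begin{equation}\label{E:weight}
w(D)=x^{a(D)}\prod_{y\in\partial D}\beta_{c(y)},
\end{equation}
where the product is over boundary vertices. The numbers $\beta_c$ allow for a bending energy. We treat two models.
\begin{enumerate}
\item[(P)] Here $0<x<1$, the $\beta_c$ are arbitrary, and the \emph{size} of $D$ is $|D|=\ell(D)/2-1$.
\item[(A)] Here $x=1$, all $\beta_c=1$, and the \emph{size} is $|D|=a(D)$.
\end{enumerate}
In both cases $\sD_n$ is a rooted disc of size $n$, drawn with probability proportional to $w$. Thus in model (A) it is uniform among the rooted discs with $n$ cells. Let $d$ be the graph distance on the vertex set $V(\sD_n)$, and let $\mu_n$ be the uniform measure on this set. The limit objects below are recalled in Subsection~\ref{ss:limits}.

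\begin{theorem}\label{T:crt}
In each of the models {\rm(P)} and {\rm(A)} there is a constant $\alpha>0$ such that
\[
\Big(V(\sD_n),\frac{d}{\alpha\sqrt n},\mu_n\Big)\xrightarrow{d}(\mathcal T_{\se},d_{\se},\mu_{\se})
\]
in the Gromov--Hausdorff--Prokhorov sense.
\end{theorem}

For example, the diameter of a uniform rooted fusene with $n$ hexagons, divided by $\sqrt n$, has a non-degenerate limit law. So does its Wiener index (the sum of all distances), divided by $n^{5/2}$.

Our second result describes how $\sD_n$ lies in the plane. We normalize $\varphi$ so that the cell at the root edge is sent to a fixed tile, by a uniformly chosen one of the $p$ possible isometries. Starting at the root edge, traverse the boundary counterclockwise at constant speed during the time interval $[0,1]$. Let $y_n(t)$ be the last vertex visited by time $t$, and let $\gamma_n(t)$ be the image under $\varphi$ of the current position. Then $\gamma_n$ is the self-overlapping polygon that bounds $\sD_n$.

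\begin{theorem}\label{T:snake}
In each of the models {\rm(P)} and {\rm(A)} there is a constant $\kappa>0$ such that
\[
\Big(\frac{d(y_n(s),y_n(t))}{\alpha\sqrt n},\ \frac{\gamma_n(t)}{\kappa n^{1/4}}\Big)_{s,t\in[0,1]}\xrightarrow{d}\big(d_{\se}(s,t),Z(t)\big)_{s,t\in[0,1]}
\]
in the uniform topology, where $Z$ is the head of the planar Brownian snake driven by $\se$. Jointly with this, and after the same rescaling of the plane, the set $\varphi(\sD_n)$ converges to the range of $Z$ in the Hausdorff metric, and the measure $\varphi_*\mu_n$ converges weakly to the occupation measure of $Z$.
\end{theorem}

Up to a scaling constant, this occupation measure is the planar integrated super-Brownian excursion \cite{AldISE}. In particular the size exponent of the polygon is $1/4$ throughout the deflated phase. The constants $\alpha$ and $\kappa$ are not explicit. We make no claim about model (P) at $x=1$, or about self-avoiding vesicles.

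The main step is Proposition~\ref{P:blocks}, which shows that the pieces have exponential tails. It rests on a differential inequality in the spirit of the tree-graph inequalities of \cite{AN,BFG}. That a divergent susceptibility of the pieces forces tree-like behaviour is an idea of Durhuus, Fr\"ohlich and J\'onsson \cite{DFJ}. We obtain the inequality by removing an inscribed Euclidean ball that separates three marked edges. The cost of this operation is at most $e^{O(r\log r)}$ for radius $r$, while the gain is $x^{\Omega(r^2)}$. This is why every $x<1$ is covered. To compare graph distances with tree distances we use a size-biased spine and a union bound, as in \cite{CHK,PSW,DJS}. Limit theorems for discrete snakes such as \cite{JM} do not apply directly, because the orientation of a piece depends on all its ancestors. We use instead a special piece at which a whole branch can be rotated without changing the weight.

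The paper is organized as follows. Section~\ref{S:comb} encodes flat discs by enriched trees and recalls the limit objects. Section~\ref{S:blocks} contains the proof of Proposition~\ref{P:blocks}. Theorem~\ref{T:crt} is proved in Section~\ref{S:crt}, and Theorem~\ref{T:snake} in Section~\ref{S:snake}.

\section{Combinatorics, Boltzmann Samplers and Limit Objects}\label{S:comb}

The letter $C$ denotes a positive constant that may depend on the fixed parameters and may change from line to line. A boundary vertex is \emph{convex} if $c(y)=1$, \emph{reflex} if $c(y)\ge q-1$, and \emph{straight} otherwise. Straight vertices occur only for squares.

\subsection{A correspondence with enriched trees}

A \emph{tip} is a boundary edge with two convex endpoints. A \emph{neck} is an inner edge whose endpoints are both boundary vertices with $c=2$. A \emph{block} is a disc without necks, and a disc is \emph{planted} if it is rooted at a tip. Two edges are called disjoint if they have no common endpoint. An \emph{enriched block} is a triple $b=(B,e,S)$, where $B$ is a block planted at $e$, and $S$ is a set of pairwise disjoint tips of $B$ that are disjoint from $e$.

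An endpoint of a neck lies on no other inner edge. Hence the necks of a disc are pairwise disjoint, and they are disjoint from its tips. Cutting along a neck produces two discs, in each of which the neck has become a tip, and it neither creates nor destroys any other neck. Conversely, gluing two discs along tips creates exactly one neck.

By cutting along all necks we therefore obtain a bijection between planted discs and finite plane trees in which each vertex $v$ carries an enriched block $(B_v,e_v,S_v)$ with $|S_v|$ equal to the outdegree of $v$. The root edges of the children of $v$ are glued to the edges of $S_v$, in counterclockwise order from $e_v$.

In both models the size is at least one and is additive under gluing. Each gluing multiplies the product of the weights by $\theta=\beta_2^2/\beta_1^4$. Let $F_n$ be the total weight of the planted discs of size $n$, and let $F(z)=\sum F_nz^n$. Then
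\begin{equation}\label{E:fix}
F(z)=\Phi(z,F(z)),\qquad \Phi(z,t)=\sum_{(B,e,S)}w(B)z^{|B|}(\theta t)^{|S|}.
\end{equation}

We will need one particular block $Q$. Take a large square or regular hexagonal patch of $\mathbb L$. Add two cells along each of its $p$ sides, far from each other and from the corners, so that the result is invariant under rotation by $2\pi/p$. Every inner edge of $Q$ has an endpoint that lies in at least three cells, so $Q$ is a block. Every added cell has a tip. Hence $Q$ has pairwise disjoint tips $e_Q,f_0,\dots,f_{p-1}$, where $f_j$ is the image of $f_0$ under rotation by $2\pi j/p$. The $p$ enriched blocks $(Q,e_Q,\{f_j\})$ are called \emph{pivots}.

\subsection{An a priori bound}

The next lemma uses a decomposition into convex pieces; compare \cite{SVW}.

\begin{lemma}\label{L:apriori}
There are at most $C^\ell$ rooted flat discs of perimeter $\ell$.
\end{lemma}
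\begin{proof}
By the Gauss--Bonnet formula the boundary angles sum to $(\ell-2)\pi$, so $\sum_y c(y)\le2\ell$. Thus there are at most $4^\ell$ possible sequences $(c(y))_y$. This sequence determines the developed boundary curve once the root edge has been placed.

Fix a direction that is not parallel to any line through two vertices of $\mathbb L$. From each boundary vertex draw all segments parallel to this direction that enter the interior of the disc, and stop them when they hit the boundary. There are at most $2\ell$ segments. They do not cross, and each ends in the interior of a boundary edge. Their combinatorial arrangement is a non-crossing diagram, for which there are at most $C^\ell$ choices. The diagram and the boundary curve determine the images of all endpoints.

The segments cut the disc into flat pieces with all angles at most $\pi$. Such a piece develops bijectively onto a convex polygon, so it is determined by its boundary curve. This determines the disc together with $\varphi$, and the cells are recovered by pulling back $\mathbb L$.
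\end{proof}

\subsection{Boltzmann sampler}

For a block $B$ let $I_B(t)=\sum_S t^{|S|}$, where $S$ ranges over all sets of pairwise disjoint tips of $B$. The following result is proved in Section~\ref{S:blocks}.

\begin{proposition}\label{P:blocks}
Let $w$ be any weight of the form \eqref{E:weight} with $x<1$, and let $t>0$. If
\begin{equation}\label{E:hyp}
\sum_{(B,e,S)}|S|\,w(B)\,t^{|S|}<\infty,
\end{equation}
then for some $\delta>0$ the sum of $w(B)I_B(t)e^{\delta a(B)}$ over all rooted blocks $B$ is finite.
\end{proposition}

\begin{lemma}\label{L:crit}
In both models, $F$ has a radius of convergence $z_0\in(0,\infty)$, and $t_0=F(z_0)$ is finite. We have $\Phi(z_0,t_0)=t_0$ and $\Phi_t(z_0,t_0)=1$. For some $\delta>0$,
\begin{equation}\label{E:expmom}
\sum_{B\ {\rm rooted\ block}}w(B)z_0^{|B|}I_B(\theta t_0)\,e^{\delta a(B)}<\infty.
\end{equation}
Moreover $F_n\sim C n^{-3/2}z_0^{-n}$.
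\end{lemma}
\begin{proof}
Lemma~\ref{L:apriori} and $\ell\le pa$ give $z_0>0$. For $0<z<z_0$, differentiating \eqref{E:fix} gives $F'=\Phi_z+\Phi_tF'$ with $\Phi_z>0$, so $\Phi_t(z,F(z))<1$. A single cell, with $S$ consisting of the side opposite to $e$, contributes a positive multiple of a power of $z$ to $\Phi_t$. Hence $z_0<\infty$. In model (A) this cell contributes $z$ and a pivot contributes $z^{a(Q)}$, so that $z_0<1$.

The enriched block $(Q,e_Q,\{f_0,f_1\})$ shows that $F(z)\ge z^{|Q|}F(z)^2/C$, so $t_0<\infty$. By monotone convergence, $\Phi(z_0,t_0)=t_0$ and $\Phi_t(z_0,t_0)\le1$.

Up to a constant factor, $w(B)z_0^{|B|}$ is a weight of the form \eqref{E:weight} with cell weight less than one. Indeed, in model (P) we replace $\beta_c$ by $\beta_c\sqrt{z_0}$, and in model (A) the cell weight is $z_0$. Since $\Phi_t(z_0,t_0)<\infty$, Proposition~\ref{P:blocks} applies with $t=\theta t_0$ and gives \eqref{E:expmom}.

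As $|B|$ and $|S|$ are at most $pa(B)$, the series $\Phi$ converges at a point with both coordinates larger than those of $(z_0,t_0)$. If $\Phi_t(z_0,t_0)<1$, the implicit function theorem would continue $F$ analytically through $z_0$, contrary to Pringsheim's theorem. So $\Phi_t(z_0,t_0)=1$.

We now use \cite[Theorem VII.3]{FS}. It gives the stated asymptotics for the solution of $F=\Phi(z,F)$ whenever $\Phi$ has non-negative coefficients, $\Phi(0,t)=0$, $\Phi$ is nonlinear in $t$, the system $\Phi=t$, $\Phi_t=1$ has a positive solution in the interior of the domain of convergence, and $F$ is aperiodic. Only aperiodicity remains to be checked. Straight rows of cells realize all sizes, except for hexagons in model (P), where they realize all even sizes. In that case three hexagons around a vertex have size $5$, and attaching rows gives all larger odd sizes.
\end{proof}

Let $\sfb$ be the random enriched block with law
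\[
\PP[\sfb=(B,e,S)]=w(B)z_0^{|B|}(\theta t_0)^{|S|}/t_0,
\]
and let $\xi=|S|$. We write $\|B\|=pa(B)$. This quantity bounds the size, the perimeter, the number of vertices and the diameter of $B$. By Lemma~\ref{L:crit}, $\|B\|$ has a finite exponential moment, $\EE\xi=1$, and $\sigma^2=\operatorname{Var}\xi\in(0,\infty)$.

Give each vertex of a growing tree an independent copy of $\sfb$, and give it $|S|$ children. This is a critical Galton--Watson tree, and gluing its blocks yields a planted disc $\sP$ with $\PP[\sP=D]=w(D)z_0^{|D|}/t_0$. In particular,
\begin{equation}\label{E:local}
\PP[|\sP|=n]\sim Cn^{-3/2}.
\end{equation}
Let $\sP_n$ be $\sP$ conditioned on $|\sP|=n$, and let $\sT_n$ be its tree. We write $d_{\sT}$ for the distance in $\sT_n$, $h(v)$ for the height of $v$, and $v\wedge v'$ for the last common ancestor. The vertices of $\sT_n$ in depth-first order are $v_1,\dots,v_N$. Note that $N\le n$.

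\subsection{The CRT and the Brownian snake}\label{ss:limits}

Let $\se$ be a standard Brownian excursion on $[0,1]$, and for $s\le t$ put
\[
d_{\se}(s,t)=d_{\se}(t,s)=\se(s)+\se(t)-2\min_{[s,t]}\se .
\]
The CRT $\mathcal T_{\se}$ is the quotient of $[0,1]$ by $\{d_{\se}=0\}$, and $\mu_{\se}$ is the image of Lebesgue measure. For each $u$, the pseudo-metric $d_{\se}(u+\cdot,u+\cdot)$, with addition modulo one, has the same law as $d_{\se}$ \cite{DLG}.

Given $\se$, let $Z$ be the continuous centred complex Gaussian process whose real and imaginary parts are independent and have covariance $\min_{[s,t]}\se$; see \cite{LG}. Thus $Z(0)=0$, and each part of $Z(s)-Z(t)$ has variance $d_{\se}(s,t)$.

To prove Gromov--Hausdorff--Prokhorov convergence it suffices to find correspondences whose distortion tends to zero and which carry a coupling of the two measures \cite[Proposition 6]{Mie}. We also use the following result of Broutin and Marckert \cite[Theorem 3]{BM}.

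\begin{theorem}\label{T:BM}
Consider uniform plane trees with prescribed numbers of vertices of each outdegree, and with $N\to\infty$ vertices in total. Suppose that the maximum outdegree is $o(\sqrt N)$, and that the empirical outdegree law converges, together with its second moment, to a law with mean one and variance $\sigma^2\in(0,\infty)$. Then the height process, with time divided by $N$ and height divided by $\sqrt N$, converges in distribution to $2\se/\sigma$ in the uniform topology.
\end{theorem}

\section{Proof of Proposition~\ref{P:blocks}}\label{S:blocks}

Put $\hat w(B)=w(B)I_B(t)$. We often use that forbidding $j$ given tips divides $I_B(t)$ by at most $(1+t)^j$. All sums over marked blocks range over isomorphism classes. We first pass from marked tips to arbitrary marked boundary edges.

\begin{lemma}\label{L:tips}
If \eqref{E:hyp} holds, then $M:=\sum_{B\ {\rm rooted\ block}}\ell(B)\hat w(B)$ is finite.
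\end{lemma}
\begin{proof}
If $e,f$ are disjoint tips of $B$, then the enriched blocks $(B,e,S)$ with $f\in S$ satisfy $\sum_St^{|S|}\ge t(1+t)^{-6}I_B(t)$. So \eqref{E:hyp} implies
\begin{equation}\label{E:twotips}
\sum_{(B,e,f):\ e,f\text{ disjoint tips}}\hat w(B)<\infty.
\end{equation}

Orient the boundary counterclockwise. A boundary edge is \emph{good of the first kind} if it has no reflex endpoint. It is \emph{good of the second kind} if it ends at a vertex with $c=q-1$ whose two boundary neighbours are convex. Let $g_1,g_2$ be the numbers of these edges. We claim that $g_1+g_2\ge\ell/5$.

Let $n_c,n_s,n_r$ count the convex, straight and reflex vertices, let $n_+$ count the boundary vertices with $c\ge q$, and let $E$ count the boundary edges with two reflex endpoints. In units of $2\pi/p$, the boundary turns by $1$ at a convex vertex, by $-1$ where $c=q-1$, and by at most $-2$ where $c\ge q$. The total turning is positive, so $n_c>n_r+n_+$. Therefore
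\[
g_1=\ell-(2n_r-E)=n_c+n_s-n_r+E>n_++n_s+E.
\]
A reflex vertex that does not give an edge of the second kind has $c\ge q$, or has a straight or reflex neighbour. Hence $n_r\le g_2+n_++2n_s+2E\le g_2+2g_1$. It follows that $\ell\le g_1+2n_r\le5g_1+2g_2$, which proves the claim.

At any good edge we can produce a tip by attaching at most two cells.
\begin{enumerate}
\item If the edge is a tip, do nothing.
\item If it is of the first kind and not a tip, then $p=4$ and one endpoint is straight. Attach a square along it. The far side of this square is a tip, and the new inner edge has an endpoint with $c=3$.
\item If it is of the second kind, attach a cell along both boundary edges at the reflex vertex, which becomes an inner vertex. For $p=6$ the new cell has a tip. For $p=4$ it has a side as in (2), and we apply (2).
\end{enumerate}
No new inner edge is a neck. No old inner edge becomes one, because the numbers of cells at its endpoints do not decrease. Every boundary vertex that is changed or created has $c\le q-1$. So the result is an admissible block.

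If $\ell(B)\ge200$, at least $\ell(B)^2/50$ ordered pairs of good edges are at distance at least $10$ along the boundary. For such a pair the two operations do not interact, and they give a block $B'$ with two disjoint marked tips. Only boundedly many vertices and tips are affected, so $\hat w(B)\le C\hat w(B')$. The original marked block is recovered by removing at most two cells next to each marked tip, so the map has boundedly many preimages. Now $M$ is the sum of $\hat w$ over blocks with two marked boundary edges. By \eqref{E:twotips} the blocks with $\ell\ge200$ contribute a finite amount to it, and by Lemma~\ref{L:apriori} there are finitely many others.
\end{proof}

For an integer $K$ define the finite sum
\[
G_K(u)=\sum_{B\text{ rooted block},\ a(B)\le K}\hat w(B)\,e^{u\ell(B)}.
\]

\begin{lemma}\label{L:three}
There is a constant $C$, independent of $K$, such that for $0\le u\le1$
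\[
G_K''(u)\le H(G_K'(u)),\qquad\text{where}\quad H(g)=\sum_{r\ge1}x^{(r-1)^2}(2r)^{Cr}(1+g)^{Cr}.
\]
\end{lemma}
\begin{proof}
Since $(\ell-1)(\ell-2)\ge\ell^2/4$ for $\ell\ge 4$, it suffices to bound the sum of $\hat w(B)e^{u\ell(B)}$ over blocks with $a(B)\le K$ and three distinct marked boundary edges. We decompose such a block in four steps.

\emph{Step 1: an inscribed ball.} The midpoints of the marked edges divide $\partial B$ into closed arcs $A_0,A_1,A_2$. Equip $B$ with its intrinsic Euclidean metric, and let $V_i$ be the set of points whose distance to $A_i$ equals their distance to $\partial B$. These closed sets cover $B$, and $A_i\subset V_i$. By the Knaster--Kuratowski--Mazurkiewicz lemma they have a common point $o$. Let $\rho$ be its distance to each of the arcs. The arcs have no common point, so $\rho>0$. Put $r=\lceil\rho\rceil$.

Let $U$ be the open ball of radius $\rho$ around $o$. Straight segments from $o$ of length less than $\rho$ do not reach the boundary, and every point of $U$ is the end of such a segment. Thus $\varphi$ maps $U$ homeomorphically onto a Euclidean ball of radius $\rho$. Let $R$ be the set of cells meeting $U$. A tile meets a Euclidean ball in a convex set, so $\varphi$ gives a bijection from $R$ to the set of tiles meeting $\varphi(U)$. Each tile has area less than $\pi$, and hence
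\begin{equation}\label{E:core}
|R|\ge\rho^2\ge(r-1)^2 .
\end{equation}
Only $O(r)$ cells of $R$ are not contained in $U$.

\emph{Step 2: cutting.} Let $\Gamma_0$ be the union of the sides of the cells in $R$. It is connected. It meets each arc $A_i$, because the closure of $U$ does. An edge of $\Gamma_0$ is called \emph{hidden} if it meets $U$. A hidden edge lies between two cells of $R$, and only $O(r)$ edges and vertices of $\Gamma_0$ are disjoint from $U$.

Cut $B$ along $\Gamma_0$, splitting each vertex of $\Gamma_0$ into its sectors, and set the cells of $R$ aside. The plane graph $\Gamma_0\cup\partial B$ is connected, so the remaining parts are flat discs. They are admissible: at a boundary vertex of $B$ the number of cells does not increase, and a sector at an inner vertex contains at most $q-1$ cells.

As $B$ has no necks, every neck of one of these parts has an endpoint on $\Gamma_0$. The sector at that endpoint is bounded by a non-hidden edge of $\Gamma_0$ and contains only one neck. So there are $O(r)$ such necks. Add them to $\Gamma_0$ to obtain a connected set $\Gamma$, and cut along them too. We obtain blocks $B_1,\dots,B_k$, possibly with $k=0$. Call the non-hidden edges of $\Gamma$ \emph{seams}, and call the edges of $\partial B$ outside $\Gamma$ \emph{free}. There are $O(r)$ seams, and each $B_j$ has one on its boundary, so $k=O(r)$.

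Two different components of $\partial B\setminus\Gamma$ cannot belong to the same $B_j$. Otherwise a simple curve through $B_j$ joining them would avoid $\Gamma$ and separate two points of $\Gamma\cap\partial B$, although $\Gamma$ is connected. Since $\Gamma$ meets all three arcs, two free marked edges lie in different components. Consequently, the boundary of each $B_j$ consists of a non-empty path of seams and a possibly empty path of free edges, and \emph{each $B_j$ contains at most one free marked edge}. We root $B_j$ at the first edge of its path of seams, or arbitrarily if it has no free edge.

\emph{Step 3: reconstruction.} Normalize $\varphi$ so that $\varphi(o)$ lies in a fixed tile. The \emph{pattern} of the decomposition consists of
\begin{enumerate}
\item the sets of tiles and edges of $\mathbb L$ that meet $\varphi(U)$;
\item the number $k$ and the number of seam sides of each $B_j$;
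\item the partial matching that says which seam sides, of the $B_j$ and of the cells in $R$, are glued together;
\item for each mark, either the index of the block in which it is a free edge, or the seam side that carries it.
\end{enumerate}
Given $r$, only $O(r)$ tiles and edges are undecided in (1). The other items concern $O(r)$ objects. So there are at most $(2r)^{Cr}$ patterns. The pattern and the rooted blocks $B_j$, each with at most one further marked edge, determine $B$ with its three marks.

\emph{Step 4: weights.} The vertex factors in $w(B)$ and in $\prod_jw(B_j)$ agree, except for $O(r)$ factors at vertices of $\Gamma$. Also $\ell(B)\le\sum_j\ell(B_j)+O(r)$. Only $O(r)$ tips of $B$ are seams. Every other tip of $B$ is a tip of its block $B_j$, and disjoint tips remain disjoint. Together with \eqref{E:core} and $x<1$, this gives
\[
\hat w(B)e^{u\ell(B)}\le C^{r}x^{(r-1)^2}\prod_{j=1}^k\hat w(B_j)e^{u\ell(B_j)}.
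\]
All $B_j$ have at most $K$ cells. For a fixed pattern, summing over $B_j$ gives at most $G_K'(u)$ if $B_j$ carries a further mark, and at most $G_K(u)\le G_K'(u)$ otherwise. Summing over the patterns and over $r$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:blocks}]
Since $x<1$, the function $H$ is finite and increasing on $[0,\infty)$. By Lemma~\ref{L:tips}, $G_K'(0)\le M$ for all $K$. As long as $u\le1$ and $G_K'(u)\le M+1$, Lemma~\ref{L:three} gives $G_K''(u)\le H(M+1)$. Hence $G_K'(u_0)\le M+1$ for $u_0=\min\{1,1/H(M+1)\}$, which does not depend on $K$. Letting $K\to\infty$, we get
\begin{equation}\label{E:per}
\sum_{B\text{ rooted block}}\hat w(B)e^{u_0\ell(B)}<\infty.
\end{equation}

It remains to replace the perimeter by the area. Fix a large $L$, and take $\delta>0$ with $\delta L\le u_0$ and $e^{\delta}\le x^{-1/2}$. The blocks with $a\le L\ell$ are covered by \eqref{E:per}. For the others we use $\hat w(B)\le x^{a(B)}C^{\ell(B)}$, which gives $\hat w(B)e^{\delta a(B)}\le(Cx^{L/2})^{\ell(B)}$. By Lemma~\ref{L:apriori} this is summable if $L$ is large enough.
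\end{proof}

\section{Proof of Theorem~\ref{T:crt}}\label{S:crt}

An event holds \emph{with overwhelming probability} (w.o.p.) if it fails with probability $O(n^{-k})$ for every $k$. By \eqref{E:local}, such a bound survives conditioning on $|\sP|=n$.

We use the following estimate repeatedly. Let $X_1,X_2,\dots$ be independent and identically distributed, with $\PP[|X_1|>y]\le Ce^{-\sqrt y/C}$. Then for each $\eta>0$, w.o.p.,
\begin{equation}\label{E:conc}
\Big|\sum_{i<l\le j}(X_l-\EE X_l)\Big|\le\eta(j-i)+n^{1/10}\qquad\text{for all }0\le i<j\le n.
\end{equation}
To see this, truncate the variables at $\log^5n$, apply Hoeffding's inequality, and take a union bound.

The enriched blocks of $\sP$, read in depth-first order, form an initial segment of a sequence of independent copies of $\sfb$. Hence w.o.p. all blocks of $\sP_n$ satisfy $\|B\|\le\log^2n$. Moreover, let $f$ be a function of an enriched block with $|f|\le C\|B\|^2$, and write $b_v=(B_v,e_v,S_v)$. For each $\eta>0$, w.o.p.,
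\begin{equation}\label{E:sums}
\max_{j\le N}\Big|\sum_{i\le j}f(b_{v_i})-j\,\EE f(\sfb)\Big|\le\eta n.
\end{equation}
Taking the size for $f$ shows that $N/n$ is concentrated around a constant $\nu>0$.

We first reduce the problem to planted discs.

\begin{lemma}\label{L:reduce}
Let $\sD_n'$ be $\sP_n$ re-rooted at a uniformly chosen boundary edge. The total variation distance between the laws of $\sD_n'$ and $\sD_n$ tends to zero.
\end{lemma}
\begin{proof}
Let $\tip(D)$ be the number of tips of $D$. Up to an error of at most three, $\tip(\sP_n)$ is the sum over $v$ of the number of tips of $B_v$ that are disjoint from $e_v$ and from all edges in $S_v$. This number has positive mean, as the block $Q$ shows. Also $\ell(\sP_n)-2=\sum_v(\ell(B_v)-2)$. By \eqref{E:sums} there is a constant $\lambda>0$ such that for each $\eta>0$ the ratio $\ell(\sP_n)/\tip(\sP_n)$ is w.o.p. within $\eta$ of $\lambda$. The ratio is always $O(n)$, so it converges to $\lambda$ in $L^1$.

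For a rooted disc $D$ of size $n$ we have
\[
\PP[\sD_n'=D]=\frac{w(D)}{F_n}\cdot\frac{\tip(D)}{\ell(D)}.
\]
It is therefore enough to show that the rooted discs of size $n$ without tips have total weight $o(F_n)$.

Those without necks have total weight $O(z_0^{-n}e^{-n/C})$ by \eqref{E:expmom}. If there is a neck, cut along it. This gives planted discs of sizes $k\ge n/2$ and $n-k$, each with at most three tips. The total weight in this case is at most
\[
Cn\sum_{n/2\le k<n}F_k\,\PP[\tip(\sP_k)\le3]\,F_{n-k}.
\]
We have $F_j\le t_0z_0^{-j}$, and the probability decays faster than every power of $n$. By Lemma~\ref{L:crit}, both contributions are $o(F_n)$.
\end{proof}

Next we find the limit of $\sT_n$. Given the outdegrees, the sizes of the blocks are independent, and the law of each depends only on the corresponding outdegree. So the probability that $\sT_n$ equals a given plane tree depends only on the numbers of vertices of each outdegree. Apply \eqref{E:sums} to the indicators of $\{\xi=i\}$ and to $\xi^2$. Since the outdegrees are w.o.p. at most $\log^2n$, the hypotheses of Theorem~\ref{T:BM} hold in probability.

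Put $v(t)=v_{\max(1,\lceil tN\rceil)}$ and $\lambda_0=2\sqrt\nu/\sigma$. For $i\le j$, the height of $v_i\wedge v_j$ differs from $\min_{i\le l\le j}h(v_l)$ by at most one. We conclude that, jointly and uniformly,
\begin{equation}\label{E:tree}
n^{-1/2}h(v(t))\xrightarrow{d}\lambda_0\se(t),\qquad n^{-1/2}d_{\sT}(v(s),v(t))\xrightarrow{d}\lambda_0d_{\se}(s,t).
\end{equation}

To compare $d$ with $d_{\sT}$ we use the size-biased spine \cite{LPP}. A \emph{marked block} is a pair $(b,f)$, where $b=(B,e,S)$ is an enriched block and $f\in S$. Since $\EE\xi=1$, the formula $\PP[\hat\sfb=(b,f)]=\PP[\sfb=b]$ defines a probability law. Under this law $\|B\|$ again has a finite exponential moment. Let $\hat\sfb_1,\hat\sfb_2,\dots$ be independent copies of $\hat\sfb$.

The \emph{line} of a vertex $v$ is the sequence of enriched blocks of its strict ancestors, each marked at the edge leading towards $v$. By the branching property, for any set $\mathcal E$ of sequences of length $h$, the unconditioned tree satisfies
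\begin{equation}\label{E:spine}
\EE\,\#\{v:\text{the line of }v\text{ is in }\mathcal E\}=\PP[(\hat\sfb_1,\dots,\hat\sfb_h)\in\mathcal E].
\end{equation}
Sum this over $h\le n$ and use \eqref{E:local}. It follows that a property holding w.o.p. for all initial segments of $(\hat\sfb_i)_{i\le n}$ holds w.o.p. for all lines of $\sP_n$ simultaneously.

\begin{lemma}\label{L:dist}
There is a constant $\lambda_1\ge1$ such that
\[
\max\big\{|d(y,y')-\lambda_1d_{\sT}(v,v')|:\ v,v'\in\sT_n,\ y\in V(B_v),\ y'\in V(B_{v'})\big\}=o_p(\sqrt n).
\]
\end{lemma}
\begin{proof}
Glue $\hat\sfb_1,\hat\sfb_2,\dots$ into a chain. Let $e_0$ be the first root edge and $e_i$ the marked edge of $\hat\sfb_i$. Let $g(i,j)$ be the least graph distance between an endpoint of $e_i$ and an endpoint of $e_j$.

A path that leaves a union of consecutive blocks through a neck must return through the same neck, whose endpoints are adjacent. So $g(i,j)$ depends only on $\hat\sfb_{i+1},\dots,\hat\sfb_j$, and it is unaffected by attaching further branches. For $i<j<k$ every path from $e_i$ to $e_k$ visits an endpoint of $e_j$, and hence
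\begin{equation}\label{E:add}
0\le g(i,k)-g(i,j)-g(j,k)\le1.
\end{equation}
Also $g(i,i+1)\ge1$. Therefore $\lambda_1=\lim_L\EE g(0,L)/L$ exists and satisfies $1\le\lambda_1<\infty$ and $|\EE g(0,L)-\lambda_1L|\le1$.

Fix $\eta>0$ and an integer $L>4/\eta$. Apply \eqref{E:conc} to the independent variables $g(lL,(l+1)L)$. By \eqref{E:add}, splitting at the multiples of $L$ costs at most one per run. The two incomplete runs contribute w.o.p. $O(\log^2n)$. Thus w.o.p.
\[
|g(i,j)-\lambda_1(j-i)|\le\eta(j-i)+n^{1/5}\qquad\text{for all }i<j\le n.
\]
By \eqref{E:spine}, this holds along all lines of $\sP_n$.

A path from $y$ to $y'$ has to cross every neck between $B_v$ and $B_{v'}$. So, up to an error $O(\max_u\|B_u\|)$, the distance $d(y,y')$ is the sum of two such quantities, one for each of the branches from $v\wedge v'$ to $v$ and to $v'$. By \eqref{E:tree} the height of $\sT_n$ is $O_p(\sqrt n)$. As $\eta$ is arbitrary, the lemma follows.
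\end{proof}

We still have to relate depth-first order to the boundary and to the vertex measure. Let $u(t)\in\sT_n$ be the block containing the boundary edge of $\sP_n$ traversed at time $t$. Next, assign each vertex of $\sP_n$ to the first block that contains it, and list the vertices block by block in depth-first order. Let $\tilde y_n(t)$ be the vertex of rank $\max(1,\lceil t|V(\sP_n)|\rceil)$ in this list, and let $\tilde u(t)$ be its block. The map $\tilde y_n$ is onto, and it sends Lebesgue measure to the uniform measure.

\begin{lemma}\label{L:time}
We have $\sup_t d_{\sT}(u(t),v(t))=o_p(\sqrt n)$ and $\sup_td_{\sT}(\tilde u(t),v(t))=o_p(\sqrt n)$.
\end{lemma}
\begin{proof}
The boundary follows the contour of $\sT_n$. Suppose that by time $t$ the contour has entered exactly the blocks $v_1,\dots,v_j$. Then $u(t)$ lies on the path from $v_j$ to $v_{j+1}$, or on the path from $v_N$ to the root if $j=N$. By \eqref{E:tree} and the continuity of the limit, $d_{\sT}(u(t),v_j)=o_p(\sqrt n)$ uniformly in $t$.

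A non-root block contributes $\ell(B)-|S|-1$ edges to the boundary, and this quantity has positive mean. By time $t$ all edges contributed by $v_1,\dots,v_j$ have been traversed, except for some that belong to $u(t)$ or its ancestors. There are $O_p(\sqrt n\log^2n)$ exceptions. Now \eqref{E:sums} gives $j/N=t+o_p(1)$ uniformly, and \eqref{E:tree} gives the first claim.

Each non-root block is assigned $|V(B)|-2$ vertices. By \eqref{E:sums}, the rank of $\tilde u(t)$ is $(t+o_p(1))N$ uniformly in $t$. The second claim follows in the same way.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:crt}]
Put $\alpha=\lambda_0\lambda_1$. By \eqref{E:tree} and Lemmas~\ref{L:dist} and~\ref{L:time}, in $\sP_n$ the two functions
\begin{equation}\label{E:two}
\frac{d(y_n(s),y_n(t))}{\alpha\sqrt n}\qquad\text{and}\qquad\frac{d(\tilde y_n(s),\tilde y_n(t))}{\alpha\sqrt n}
\end{equation}
converge to $d_{\se}(s,t)$, uniformly and jointly with \eqref{E:tree}. By Skorokhod's theorem we may assume that the convergence is almost sure. Pair $\tilde y_n(t)$ with the class of $t$ in $\mathcal T_{\se}$. The distortion of this correspondence tends to zero, and a uniform $t$ gives a coupling of the two measures that is carried by it. This proves the convergence for $\sP_n$. The statement does not involve the root, so Lemma~\ref{L:reduce} transfers it to $\sD_n$.
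\end{proof}

\section{Proof of Theorem~\ref{T:snake}}\label{S:snake}

We first work with $\sP_n$, developed so that its root edge is a fixed edge of $\mathbb L$. The \emph{skeleton} of $\sP_n$ is its enriched tree with the index $j$ of each pivot $(Q,e_Q,\{f_j\})$ erased. The $p$ pivots have the same probability, size and outdegree. So, given the skeleton, the indices are independent and uniform.

Place $Q$ in the plane with its centre at the origin, as a translate of a union of tiles. Let $u$ be a pivot of $\sT_n$ with index $j$. The developing map acts on its block as $z\mapsto c_u+\zeta_uz$, where $\zeta_u$ is a $p$-th root of unity. Put $\omega_u=\zeta_ue^{2\pi ij/p}$, so that the child of $u$ is attached along $c_u+\omega_uf_0$. The number $\zeta_u$ depends only on the skeleton and on the indices of the strict ancestors of $u$. Hence, \emph{given the skeleton, the $\omega_u$ are independent and uniform on the $p$-th roots of unity}. In particular $\EE\omega_u=\EE\omega_u^2=0$.

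If $u$ and $u'$ are consecutive pivots on a line, then $c_{u'}-c_u=\omega_u\Delta$, where $\Delta$ depends only on the marked blocks strictly between them. For $v\in\sT_n$, let $\Delta_u(v)$ be this vector if $u$ is a pivot on the line of $v$ that is followed there by another pivot. Otherwise let $\Delta_u(v)=0$. Define
\[
Y_v=\sum_u\omega_u\Delta_u(v),\qquad A_v=\sum_u|\Delta_u(v)|^2.
\]
The numbers $\Delta_u(v)$ and $A_v$ are functions of the skeleton.

\begin{lemma}\label{L:var}
There is a constant $\lambda_2>0$ such that, for each $\eta>0$, the following hold w.o.p. for all $u,v\in\sT_n$:
\begin{enumerate}
\item $|\Delta_u(v)|\le\log^5n$, and $|\varphi(y)-Y_v|\le2\log^5n$ for all $y\in B_v$;
\item $|A_v-A_{v'}-\lambda_2d_{\sT}(v,v')|\le\eta\,d_{\sT}(v,v')+n^{1/5}$ for every ancestor $v'$ of $v$.
\end{enumerate}
\end{lemma}
\begin{proof}
Each $\hat\sfb_i$ is a pivot with some probability $\pi_0>0$, independently of the others. So w.o.p. there is a pivot among any $\log^2n$ consecutive terms of $(\hat\sfb_i)_{i\le n}$. By \eqref{E:spine} the same holds on all lines. All blocks satisfy $\|B\|\le\log^2n$ w.o.p. Since $Y_v$ is the vector from the centre of the first pivot on the line of $v$ to the centre of the last one, this gives (1).

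Along the spine, the successive vectors $\Delta$ are independent and identically distributed. Their length is bounded by a constant plus the sum of $\|B\|$ over a geometric number of independent blocks, so it has an exponential tail. With positive probability two pivots follow each other directly, and with positive probability they are separated by one cell marked at the side opposite to its root. These two cases give different values of $\Delta$, so $\EE|\Delta|^2>0$.

Apply \eqref{E:conc} to the indicators of pivots and then to the variables $|\Delta|^2$. This gives (2) along the spine with $\lambda_2=\pi_0\EE|\Delta|^2$, and \eqref{E:spine} transfers it to $\sP_n$.
\end{proof}

For $v\ne v'$ consider the products $\Delta_u(v)\overline{\Delta_u(v')}$. Those for which the next pivot is a strict ancestor of $v\wedge v'$ sum to $A_{v\wedge v'}$, and at most one other product is non-zero. Thus, on the event in Lemma~\ref{L:var},
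\begin{equation}\label{E:cov}
\EE[Y_v\overline{Y_{v'}}\mid\text{skeleton}]=A_{v\wedge v'}+O(\log^{10}n),\qquad\EE[Y_vY_{v'}\mid\text{skeleton}]=0.
\end{equation}
It follows that $\sum_u|\Delta_u(v)-\Delta_u(v')|^2\le C(d_{\sT}(v,v')+n^{1/5})$. Hoeffding's inequality, applied to the real and imaginary parts, gives
\begin{equation}\label{E:hoeff}
\PP\big[|Y_v-Y_{v'}|>y\mid\text{skeleton}\big]\le4\exp\Big(-\frac{y^2}{C(d_{\sT}(v,v')+n^{1/5})}\Big).
\end{equation}
Here we use only the bounds on $\Delta_u(v)$ and $A_v$, which concern the skeleton alone. To deduce tightness we need to cover $\sT_n$ by few balls.

\begin{lemma}\label{L:net}
For each integer $1\le r\le\sqrt n$ there is a subset of $\sT_n$, determined by the tree, that has expected cardinality at most $Cn/r^2$ and is within distance $2r$ of every vertex.
\end{lemma}
\begin{proof}
Let $M_r$ be the set of vertices that have a descendant at distance $r$. Divide $M_r$ into $r$ classes according to the height modulo $r$. The smallest class, together with the root, is within distance $2r$ of every vertex. It suffices to show that $\EE|M_r|\le Cn/r$.

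A \emph{context} is an enriched tree in which the subtree at one vertex has been removed. Let $\chi_j$ be the sum, over contexts of size $j$, of the product of the probabilities of their enriched blocks. Fill the hole with a single childless cell, whose size we call $s_0$. This gives an enriched tree of size $j+s_0$ with a marked vertex. Hence, by \eqref{E:local},
\[
\chi_j\le C(j+s_0)\,\PP[|\sP|=j+s_0]\le C(j+1)^{-1/2}.
\]
Let $H_0$ be the height of the unconditioned tree. By the branching property,
\[
\EE|M_r|\le Cn^{3/2}\sum_{k\le n}\chi_{n-k}\,\PP[|\sP|=k,\ H_0\ge r].
\]
A critical Galton--Watson tree with finite positive variance satisfies $\PP[H_0\ge r]\le C/r$ \cite{KNS}. So the terms with $k\le n/2$ contribute at most $Cn/r$. By \eqref{E:local}, the other terms contribute at most $C\sum_{j\le n}(j+1)^{-1/2}\le C\sqrt n\le Cn/r$.
\end{proof}

\begin{lemma}\label{L:tight}
For each $\varepsilon>0$,
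\[
\lim_{\delta\to0}\limsup_{n\to\infty}\PP\Big[\max_{d_{\sT}(v,v')\le\delta\sqrt n}|Y_v-Y_{v'}|>\varepsilon n^{1/4}\Big]=0.
\]
\end{lemma}
\begin{proof}
Put $r_j=2^{-j}\sqrt n$, and let $J$ be the largest integer with $r_J\ge n^{1/4}$. For $0\le j\le J$ let $\mathcal N_j$ be the set from Lemma~\ref{L:net} for $r=\lfloor r_j\rfloor$. Let $\mathcal N_{J+1}$ be the set of all vertices, so that $|\mathcal N_{J+1}|\le n\le16^{J+1}$. Since $\EE|\mathcal N_j|\le C4^j$, Markov's inequality shows that for $K\ge1$, with probability at least $1-C/K$, we have $|\mathcal N_j|\le K16^j$ for all $j$. Condition on a skeleton for which this and \eqref{E:hoeff} hold.

Call $j\le J$ \emph{bad} if there are $v\in\mathcal N_j$ and $v'\in\mathcal N_j\cup\mathcal N_{j+1}$ with $d_{\sT}(v,v')\le9r_j$ and $|Y_v-Y_{v'}|>j\sqrt{r_j}$. By \eqref{E:hoeff} this has probability at most $CK^216^{2j}e^{-j^2/C}$, which is summable in $j$.

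Suppose that no $j\ge j_0$ is bad, and let $d_{\sT}(v,v')\le r_{j_0}$. Starting from $v\in\mathcal N_{J+1}$, move successively to points of $\mathcal N_J,\dots,\mathcal N_{j_0}$, where the step into $\mathcal N_j$ has length at most $2r_j$. Do the same from $v'$. The two final points are at distance at most $9r_{j_0}$. Hence
\[
|Y_v-Y_{v'}|\le3n^{1/4}\sum_{j\ge j_0}j2^{-j/2}.
\]
The lemma follows by letting $j_0\to\infty$ and then $K\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:snake}]
Put $\kappa^2=\lambda_0\lambda_2/2$ and $Z_n(t)=Y_{v(t)}/(\kappa n^{1/4})$. By \eqref{E:tree}, \eqref{E:cov} and Lemma~\ref{L:var},
\[
\EE[Z_n(s)\overline{Z_n(t)}\mid\text{skeleton}]\xrightarrow{d}2\min_{[s,t]}\se,
\]
jointly with \eqref{E:tree}, while $\EE[Z_n(s)Z_n(t)\mid\text{skeleton}]=0$. Given the skeleton, each vector $(Z_n(t_1),\dots,Z_n(t_k))$ is a sum of independent centred vectors of length $O(n^{-1/4}\log^5n)$. By the Lindeberg theorem, the finite-dimensional distributions of $Z_n$ converge to those of $Z$, jointly with \eqref{E:tree}. By \eqref{E:tree} and Lemma~\ref{L:tight}, $Z_n$ is asymptotically equicontinuous in probability. So the convergence is uniform.

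Lemmas~\ref{L:time}, \ref{L:var} and~\ref{L:tight} show that, uniformly in $t$,
\begin{equation}\label{E:close}
\gamma_n(t)=Y_{v(t)}+o_p(n^{1/4}),\qquad\varphi(\tilde y_n(t))=Y_{v(t)}+o_p(n^{1/4}).
\end{equation}
The first relation and \eqref{E:two} give the joint convergence to $(d_{\se},Z)$ for $\sP_n$. Recall that $\tilde y_n$ is onto and sends Lebesgue measure to the uniform measure. By \eqref{E:close}, after rescaling, the image of the disc and the image of its vertex measure have the same limits as the range and the occupation measure of $\gamma_n$.

Finally we re-root. Let $\tau$ be uniform on $[0,1]$, and let $\omega$ be a uniform $p$-th root of unity, both independent of everything else. With the normalization of Section~\ref{S:intro}, the boundary curve of $\sD_n'$ may be realized as $\omega(\gamma_n(\tau+\cdot)-\gamma_n(\tau))+O(1)$, with addition modulo one. The limit for $\sD_n'$ is therefore
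\[
\big(d_{\se}(\tau+\cdot,\tau+\cdot),\ \omega(Z(\tau+\cdot)-Z(\tau))\big).
\]
The first component has the law of $d_{\se}$. Given $\se$, $\tau$ and $\omega$, the second is a centred Gaussian process starting at zero, with independent real and imaginary parts whose increment variances are given by the first component. So the pair has the law of $(d_{\se},Z)$. The image of the disc and of its vertex measure undergo the same isometry as the curve. Lemma~\ref{L:reduce} now transfers all assertions to $\sD_n$.
\end{proof}

\end{document}
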